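\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\gate}[2]{[\,#1 \mid #2\,]}
\newcommand{\edge}[1]{\overset{e_{#1}}{\longleftrightarrow}}

\title{Universality of ECA 57 by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of a theorem of Salo: an elementary
cellular automaton, applied at a single cell, generates together with the
shift all reversible gates on a row of binary wires if and only if its number
is 57 or 99. The key observation is that three adjacent copies of ECA 57
generate a solvable group under all boundary conditions but one, and all even
permutations under the remaining one. The argument also gives a computer-free
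proof of the corresponding result for cycles of length at least four.
\end{abstract}

\section{Introduction}

In this note, we consider the group $G$ generated by the shift and the
reversible gates on $\{0,1\}^\Z$, which appears in \cite{BaKaSa16}. Call a
gate \emph{universal} if it and the shift generate $G$. Salo \cite{Sa22}
showed that exactly two elementary cellular automata (ECA) give universal
gates when applied at a single cell, namely ECA 57 and its mirror image ECA
99. From this he deduced that asynchronous ECA 57 generates the alternating
group on every cycle of length at least four, answering a question from
\cite{MaMcMo11,Vi12}.

The difficulty lies in generating the bit flip. In \cite{Sa22}, the flip is
written as a word of length 50 in three adjacent copies of the gate. This word
was found by a computer search, which also reported that there is no shorter
one, and it comes with a program that checks it on all 32 inputs. Universality
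is then derived from a theorem on word swaps and the known universality of the
Toffoli gate. We are not aware of another proof.

We replace the search by a structural argument. Three adjacent copies of ECA
57 permute eight words, in a way that depends on two boundary bits. For three
of the four boundary conditions, they generate a solvable group. For the
fourth, they generate all even permutations. Taking commutators therefore
leaves us with arbitrary even permutations under the fourth condition, and
with the identity under the others. Two conjugations turn these into
controlled flips, and three controlled flips give the flip. This takes about a
page, in Section~\ref{sec:Flip}. The theorem follows in
Section~\ref{sec:Main}, and its proof assumes only textbook facts about
permutation groups. Section~\ref{sec:Cycle} is a supplement on cycles.

The new part is the argument of Section~\ref{sec:Flip}. The plan of aiming at
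the flip, the choice of three adjacent gates, and the elimination of the other
254 rules are from \cite{Sa22}. Lemmas~\ref{lem:Union} and~\ref{lem:Standard}
are folklore (see \cite{To80,BoKaSa16}), and we include their short proofs;
the borrowed wire trick in the latter is as in \cite{Ba95}. Using the
perfectness of alternating groups to build conditional permutations is
familiar from Barrington's theorem \cite{Ba89}, and is applied to cellular
automata in \cite{Sa18}.

\section{Definitions}

Maps are composed from right to left, and bits are added and multiplied modulo
$2$. We write $\bar a = 1 + a$. Let $X = \{0,1\}^\Z$, whose coordinates we
call \emph{wires}, and let $\sigma(x)_i = x_{i+1}$ be the \emph{shift}.

A \emph{gate} is a homeomorphism of $X$ that changes only a fixed finite set
of wires. By compactness, the new values depend on only finitely many wires.
Thus the gates are exactly the maps that apply a permutation of $\{0,1\}^I$ on
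a finite interval $I$ and leave the other wires alone. We identify such a
permutation with its gate.

If $p$ is a polynomial in the variables $x_j$, $j \neq i$, write $\gate{i}{p}$
for the gate that adds $p(x)$ to $x_i$. It is an involution. The gates
$\gate{i}{1}$, $\gate{i}{x_j}$ and $\gate{i}{x_jx_k}$ are the \emph{flips},
\emph{CNOTs} and \emph{Toffoli gates}. We have
\begin{align}
\gate{i}{p}\,\gate{i}{q} &= \gate{i}{p+q}, \label{eq:Sum} \\
\bigl(\gate{i}{p\,x_j}\,\gate{j}{q}\bigr)^2 &= \gate{i}{pq}, \label{eq:Product}
\end{align}
where in \eqref{eq:Product} we assume that $i \neq j$ and that $p, q$ involve
neither $x_i$ nor $x_j$. Indeed, the left side of \eqref{eq:Product} adds $q$
to $x_j$ twice, and adds $p \cdot (x_j + q) + p\,x_j = pq$ to $x_i$.

For $0 \leq n \leq 255$, write $n = \sum_{k=0}^7 n_k 2^k$ in binary. The
\emph{asynchronous ECA} $e^n : X \to X$ replaces $x_0$ by $n_k$, where $k$ is
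the integer with binary digits $x_{-1}, x_0, x_1$ in this order, and changes
no other wire.

For a finite set $A$, the group of even permutations of $A$ is $\Alt(A)$. When
$A$ is part of a larger set, these permutations fix all points outside $A$.

\begin{lemma}
\label{lem:Union}
If $A$ and $B$ are intersecting finite sets, each of size at least three, then
$\Alt(A)$ and $\Alt(B)$ generate $\Alt(A \cup B)$.
\end{lemma}

\begin{proof}
An alternating group is generated by the $3$-cycles $(a\;b\;c)$ with $a, b$
fixed and $c$ arbitrary. If $|A \cap B| \geq 2$, take $a, b \in A \cap B$. If
$A \cap B = \{d\}$, take $a, b \in A \setminus B$, and conjugate $(a\;b\;d)$
by $\Alt(B)$ to reach all $c \in B$.
\end{proof}

\section{How to generate $G$ from standard gates}

\begin{lemma}
\label{lem:Standard}
The gates $\gate{i}{p}$, for $i \in \Z$ and
$p \in \{1,\, x_{i-1},\, x_{i+1},\, x_{i-1}x_{i+1}\}$, generate all gates.
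\end{lemma}

\begin{proof}
The product $\gate{i}{x_{i+1}}\,\gate{i+1}{x_i}\,\gate{i}{x_{i+1}}$ exchanges
wires $i$ and $i+1$. Conjugating by such exchanges, we obtain
$\gate{i}{x_kx_j}$ for all distinct $i, j, k$.

Next, we obtain $\gate{i}{p}$ for every $i$ and every monomial $p$ not
involving $x_i$, by induction on the degree. Degree zero is given. If
$p = x_kq$ with $q$ of smaller degree, choose a wire $j \neq i$ that does not
occur in $p$. By \eqref{eq:Product},
\[ \gate{i}{p} = \bigl(\gate{i}{x_kx_j}\,\gate{j}{q}\bigr)^2. \]

By \eqref{eq:Sum}, we now have all the gates $\gate{i}{p}$. Let $I$ be a
finite interval. Taking $i \in I$, and for $p$ the indicator function of a
pattern on $I \setminus \{i\}$, we get the transposition along any edge of the
cube $\{0,1\}^I$. As the cube is connected, these generate all of its
permutations.
\end{proof}

\section{How to generate the flip}
\label{sec:Flip}

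Since $57 = 00111001_2$, the conjugates of $e^{57}$ by powers of $\sigma$ are
\[ e_i = \gate{i}{1 + \bar x_{i-1}x_{i+1}}, \qquad i \in \Z. \]
In words, \emph{$e_i$ flips $x_i$ if $x_{i-1} = 1$ or $x_{i+1} = 0$}, and
otherwise does nothing. Let $H$ be the group generated by the $e_i$. It is
normalized by $\sigma$.

For $a, b \in \{0,1\}$, let $W_{ab} = a\{0,1\}^3b$, a set of eight words on
the wires $0, \dots, 4$.

\begin{lemma}
\label{lem:Eight}
$\Alt(W_{01}) \leq H$.
\end{lemma}

\begin{proof}
The group $K = \langle e_1, e_2, e_3 \rangle$ acts on the words on the wires
$0, \dots, 4$, and preserves each $W_{ab}$.

On $W_{10}$ and $W_{11}$, the bit $x_1$ is always flipped by $e_1$, and never
by $e_2$ or $e_3$. On $W_{00}$, the bit $x_3$ is always flipped by $e_3$, and
never by $e_1$ or $e_2$. So on each of these three sets, $K$ preserves a
partition into two sets of size four, and thus acts through the solvable group
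$S_4 \wr S_2$. It follows that some term $K^{(d)}$ of the derived series of
$K$ fixes every word outside $W_{01}$.

On $W_{01}$, the generators move the three middle bits along a path:
\[ 001 \edge{1} 101 \edge{2} 111 \edge{3} 110 \edge{2}
   100 \edge{1} 000 \edge{2} 010 \edge{3} 011. \]
Numbering these words $1, \dots, 8$ from left to right, we have
\[ e_1 = (1\,2)(5\,6), \qquad e_2 = (2\,3)(4\,5)(6\,7), \qquad
   e_3 = (3\,4)(7\,8). \]
Then $e_1e_2 = (1\,2\,3)(4\,6\,7\,5)$, so $(e_1e_2)^4 = (1\,2\,3)$. Push this
$3$-cycle along the path, by conjugating successively with
$e_3, e_2, e_1, e_2, e_3$. This gives
\[ (1\,2\,4), \quad (1\,3\,5), \quad (2\,3\,6), \quad (3\,2\,7), \quad
   (4\,2\,8). \]
Each of these adds one new point, so by Lemma~\ref{lem:Union} the restriction
of $K$ to $W_{01}$ contains $\Alt(W_{01})$. Since $\Alt(W_{01})$ is perfect,
the restriction of $K^{(d)}$ contains it as well. As $K^{(d)}$ fixes all other
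words, $\Alt(W_{01}) \leq K^{(d)} \leq H$.
\end{proof}

We now remove the boundary condition on the left.

\begin{lemma}
\label{lem:CNOT}
For all $i$, the gates $\gate{i}{x_{i+1}}$ and $\gate{i}{x_{i+2}}$ are in $H$.
\end{lemma}

\begin{proof}
Fix $j \in \{2,3\}$. Let $g_{ab}$ be the gate that adds $x_4$ to $x_j$ if
$(x_0, x_1) = (a,b)$, and otherwise does nothing. Each of $g_{00}$ and
$g_{01}$ is a product of two transpositions of $W_{01}$, so both are in $H$ by
Lemma~\ref{lem:Eight}.

The gates $e_0$ and $g_{00}$ preserve $x_1$. Where $x_1 = 1$, the gate
$g_{00}$ is trivial, and where $x_1 = 0$, the gate $e_0$ always flips $x_0$.
Hence $e_0g_{00}e_0 = g_{10}$. In the same way $e_1g_{10}e_1 = g_{11}$,
because $g_{10}$ is trivial where $x_0 = 0$, and $e_1$ always flips $x_1$
where $x_0 = 1$. Thus
\[ \gate{j}{x_4} = g_{00}\,g_{01}\,g_{10}\,g_{11} \in H, \]
and conjugating by powers of $\sigma$ gives the claim.
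\end{proof}

\begin{lemma}
\label{lem:Flip}
For all $i$, the gates $\gate{i}{\bar x_{i-1}}$ and $\gate{i}{1}$ are in $H$.
\end{lemma}

\begin{proof}
The involution $\rho(x)_i = \bar x_{-i}$ satisfies $\rho e_i \rho = e_{-i}$,
so it normalizes $H$. By Lemma~\ref{lem:CNOT}, $H$ then contains
$\rho\,\gate{-i}{x_{-i+1}}\,\rho = \gate{i}{\bar x_{i-1}}$. By
\eqref{eq:Product} and \eqref{eq:Sum}, it also contains
\[ \bigl(\gate{0}{x_2}\,\gate{2}{\bar x_1}\bigr)^2\,\gate{0}{x_1}
   = \gate{0}{\bar x_1}\,\gate{0}{x_1} = \gate{0}{1}, \]
and hence every flip.
\end{proof}

\section{Which elementary CA are universal}
\label{sec:Main}

\begin{theorem}[Salo \cite{Sa22}]
\label{thm:Main}
Among the maps $e^n$, $0 \leq n \leq 255$, the universal gates are exactly
$e^{57}$ and $e^{99}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:CNOT} and~\ref{lem:Flip} and the definition of $e_i$, the
group $H$ contains $\gate{i}{p}$ when $p$ is one of
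\[ 1, \qquad \bar x_{i-1}, \qquad x_{i+1}, \qquad 1 + \bar x_{i-1}x_{i+1}. \]
These span all functions of $x_{i-1}$ and $x_{i+1}$. By \eqref{eq:Sum} and
Lemma~\ref{lem:Standard}, $H$ contains every gate, so $e^{57}$ is universal.
Conjugation by the reflection $i \mapsto -i$ of the wires preserves $G$,
inverts $\sigma$ and takes $e^{57}$ to $e^{99}$, so $e^{99}$ is universal too.

Conversely, suppose $e^n$ is a universal gate. Being bijective, it has the
form $\gate{0}{p(x_{-1},x_1)}$. We must have $p(0,0) = p(1,1) = 1$, since
otherwise $e^n$ and $\sigma$ fix a common constant configuration, which the
flip does not fix. This leaves four choices for $p$:
\[ 1, \qquad 1 + x_{-1} + x_1, \qquad 1 + \bar x_{-1}x_1, \qquad
   1 + x_{-1}\bar x_1. \]
For the first two, $e^n$ and $\sigma$ generate only affine maps, and so miss
the Toffoli gates. The last two give $e^{57}$ and $e^{99}$.
\end{proof}

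\section{Wires on a cycle}
\label{sec:Cycle}

Now index the wires by $\Z/n\Z$, define the $e_i$ by the same formula, and let
$H_n$ be the group they generate. The following was conjectured in
\cite{MaMcMo11} and proved in \cite{Sa22}, where small $n$ are covered by
earlier computations. We obtain it as a corollary of the proof above.

\begin{corollary}
If $n \geq 4$, then $H_n = \Alt(\{0,1\}^n)$.
\end{corollary}

\begin{proof}
Each $e_i$ is a product of $3 \cdot 2^{n-3}$ transpositions, so it is even.

Let $n \geq 5$. The wires $0, \dots, 4$ are distinct, so the proofs in
Section~\ref{sec:Flip} apply unchanged, and $H_n$ contains the generators in
Lemma~\ref{lem:Standard}. The induction in that lemma works as long as there
is a spare wire $j$, so $\gate{i}{p} \in H_n$ for monomials $p$ of degree at
most $n-2$. In particular, $H_n$ contains the affine group of $\{0,1\}^n$,
which is $3$-transitive, and it remains to find one $3$-cycle. Let
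$m = x_5 \cdots x_n$, and take $u = \gate{1}{x_2x_3m}$ and
$v = \gate{2}{x_1x_4m}$ in $H_n$. When $x_3 = \dots = x_n = 1$, the product
$uv$ cycles the three nonzero values of $(x_1,x_2)$. For any other values of
$x_3, \dots, x_n$, at least one of the involutions $u, v$ acts trivially. So
$(uv)^2$ is a $3$-cycle.

Let $n = 4$, and write words on the wires $0, \dots, 3$. For
$(x_0,x_3) = (0,1)$, the product $e_1e_2$ acts as a $3$-cycle on
$\{0001, 0101, 0111\}$. For each other value of $(x_0,x_3)$, it preserves a
partition of the four words into two pairs, as in Lemma~\ref{lem:Eight}, so
its order there divides $4$. Thus $(e_1e_2)^4$ is a $3$-cycle. Rotating the
wires by two steps gives a $3$-cycle on $\{0100, 0101, 1101\}$. By
Lemma~\ref{lem:Union}, $\Alt(B) \leq H_4$, where $B$ consists of $0101$ and
its four neighbors in the cube.

Take a maximal $C \supseteq B$ with $\Alt(C) \leq H_4$. For each $i$, we have
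$\Alt(e_iC) \leq H_4$ and $e_i(0101) \in C \cap e_iC$, so $e_iC = C$ by
Lemma~\ref{lem:Union} and maximality. Finally, $H_4$ is transitive, because in
every nonzero word some $1$ can be erased: one that is cyclically followed by
$0$, or any bit of $1111$. Hence $C = \{0,1\}^4$.
\end{proof}

\section{Questions}

Our argument makes no attempt to produce short words, and for an explicit
implementation of the flip one should use the word in \cite{Sa22}. We do not
know whether that particular word has a conceptual explanation.

It is asked in \cite{Sa22} whether every alphabet admits a universal gate. The
proof of Lemma~\ref{lem:Eight} relies on the solvability of $S_4$, which ties
it to the binary alphabet. Can one design gates on larger alphabets so that,
again, exactly one boundary condition gives a nonsolvable group, and use this
to prove them universal?

\end{document}
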